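\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
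\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Ept}{\cE_{\mathrm{pt}}[2]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\GQ}{\Gal(\overline{\QQ}/\QQ)}

\title{Sums and differences of Galois-modular extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schopieray's classification of the Galois-modular extensions of a pseudounitary braided fusion category, and of the Galois actions they induce. The Baer sum and the difference of two extensions are cases of one construction, whose Galois action can be read off from branching multiplicities. An explicit equivalence of Baer sums then shows that extensions inducing the same action are integrally equivalent. The theory of minimal modular extensions is not used.
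\end{abstract}

\maketitle

% ======================================================================
\section{A non-technical introduction}
% ======================================================================

A.\ Coste and T.\ Gannon \cite{CG} described how Galois automorphisms permute the simple objects of a modular fusion category. J.\ Plavnik, A.\ Schopieray, Z.\ Yu and Q.\ Zhang \cite{PSYZ} found that a fusion subcategory is preserved by these permutations precisely when its centralizer is integral. Such an inclusion is called a Galois-modular extension, and T.\ Johnson-Freyd \cite{JF} constructed one for each pseudounitary braided fusion category. Schopieray \cite{S26} then determined all the actions that a given category inherits in this way, and how much of the extension is remembered by the action.

The proof in \cite{S26}, the only one we know of, reduces the problem to the classification of minimal modular extensions by T.\ Lan, L.\ Kong and X.-G.\ Wen \cite{LKW}. Here we compare two extensions directly. Their difference is an extension of the symmetric center, and a short matrix computation shows that it measures the discrepancy between the two Galois actions. If there is no discrepancy, the difference is integral, and it supplies the required equivalence between the extensions.

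Section~\ref{sec:tech} states the theorem and compares the two proofs, and Section~\ref{sec:prelim} collects background. Section~\ref{sec:exchange} defines sums and differences and proves the one equivalence of extensions that we need. Section~\ref{sec:galois} computes the Galois actions and finishes the proof.

% ======================================================================
\section{Technical introduction}\label{sec:tech}
% ======================================================================

We use the terminology of \cite{S26}. Let $\cB$ be a braided fusion category, with set of simple objects $\cO(\cB)$ and symmetric center $\cE$. A \emph{nondegenerate extension} $\iota\colon\cB\to\cM$ is a fully faithful braided functor to a nondegenerate braided fusion category. We write $\iota\simeq\iota'$ when some braided equivalence between the targets carries $\iota$ to a tensor functor isomorphic to $\iota'$. The extension is \emph{integral} if $\cM$ is integral. It is \emph{Galois-modular} if $\cM$ is pseudounitary and the centralizer $C_\cM(\iota\cB)$ is integral. In that case the Galois action on $\cO(\cM)$ restricts to an action $\sigma\mapsto\hat\sigma_\iota$ of $\GQ$ on $\cO(\cB)$, and we set $u_\iota(\sigma):=\hat\sigma_\iota(\one)$.

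Given a nondegenerate extension $j\colon\cE_1\to\cN$ of a fusion subcategory $\cE_1\subseteq\cE$, the \emph{Baer sum} $\iota\oplus j$ is the embedding of $\cB$ in the local modules over the canonical algebra $\bigoplus_{V\in\cO(\cE_1)}V^*\boxtimes V$ of $\cM\boxtimes\cN$ (Section~\ref{sec:exchange}). Two Galois-modular extensions $\iota,\iota'$ of $\cB$ are \emph{integrally equivalent} if there are integral extensions $z,z'$ of $\cE$ with $\iota\oplus z\simeq\iota'\oplus z'$.

Denote by $\cA(\cB)$ the set of actions $\hat\sigma_\iota$, as $\iota$ runs over the Galois-modular extensions of $\cB$, and by $\cU(\cE)$ the set of maps $u_j$, as $j$ runs over those of $\cE$. Let $\Ept$ be the group of invertible $g\in\cO(\cE)$ with $g\otimes g\cong\one$, and let $\theta$ be the twist. For a positive integer $m$ put $\chi_m(\sigma):=\sigma(\sqrt m)/\sqrt m$, and put $\kappa:=\chi_2$. A \emph{real multiquadratic field} is one generated over $\QQ$ by finitely many such $\sqrt m$.

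\begin{maintheorem}[{Schopieray \cite[Theorem 5.3]{S26}}]\label{thm:main}
Suppose that $\cB$ is pseudounitary.
\begin{enumerate}[label=(\alph*)]
\item The Baer sum of a Galois-modular extension $\iota$ of $\cB$ and a Galois-modular extension $j$ of a fusion subcategory $\cE_1\subseteq\cE$ is Galois-modular. It acts on $X\in\cO(\cB)$ by $\hat\sigma_{\iota\oplus j}(X)=\hat\sigma_\iota(X)\otimes u_j(\sigma)$.
\item The Baer sum makes the integral equivalence classes of Galois-modular extensions of $\cE$ into an abelian group, which $j\mapsto u_j$ identifies with $\cU(\cE)$ under the pointwise product. It makes the classes of Galois-modular extensions of $\cB$ into a torsor over that group, which $\iota\mapsto\hat\sigma_\iota$ identifies equivariantly with $\cA(\cB)$. Thus $\cU(\cE)$ acts simply transitively on $\cA(\cB)$ by tensoring, and integral equivalence is the same relation as equality of the induced actions.
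\item The elements of $\cU(\cE)$ are exactly the homomorphisms $u\colon\GQ\to\Ept$ which factor through the Galois group of a real multiquadratic field and for which $\theta\circ u$ is $1$ or $\kappa$.
\end{enumerate}
\end{maintheorem}

Two extensions $\iota,\iota'$ of $\cB$ have a \emph{difference} $\iota'\ominus\iota$, which is an extension of $\cE$. This construction appears in \cite[Section 5]{LKW} for minimal extensions, and in the proof of \cite[Theorem 4.3]{S26} without minimality. We obtain part (b) from the two identities
\[
\hat\sigma_{\iota'}=\hat\sigma_\iota\otimes u_{\iota'\ominus\iota}(\sigma)
\qquad\text{and}\qquad
\iota\oplus(\iota'\ominus\iota)\simeq\iota'\oplus(\iota\ominus\iota)^{\rev}.
\]
The first identity and part (a) are special cases of a single formula (Proposition~\ref{prop:formula}). For the second, we realize both sides as the same subcategory of one fusion category (Theorem~\ref{thm:exchange}).

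By comparison, \cite{S26} rewrites each extension as a minimal extension of a relative Deligne product, and determines the centralizers in a Baer sum, in a difference and in a Drinfeld center. It then applies a pseudounitary version of the torsor theorem \cite[Theorem 5.4]{LKW}, which produces an undetermined minimal extension of $\cE$ that must afterwards be shown to be integral. It also imports from \cite{LKW} the associative, commutative and unit laws for Baer sums. None of these steps is needed below. In particular, the group laws on classes are consequences of part (a). For part (c) we keep the plan of \cite{S26}, but dispense with central charges and with the categories $SO(p)_2$.

Besides the general theory of fusion categories and \'etale algebras, we use two published theorems, each once and for the same purpose as in \cite{S26}. The Galois symmetry of twists \cite{DLN}, stated as \eqref{eq:twist}, restricts $\theta\circ u$. The existence of a Galois-modular extension of every pseudounitary braided fusion category \cite[Main Theorem]{JF} shows that the torsor in (b) is not empty.

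\subsection*{Global conventions}
The ground field is $\mathbb{C}$, and \cite{EGNO} is our general reference. \emph{Modular} means nondegenerate and pseudounitary. A pseudounitary category carries the unique spherical structure with $d_X=\FPdim(X)$, so braided embeddings between such categories preserve $S$-matrix entries and twists. A fusion category of integer Frobenius--Perron dimension is pseudounitary \cite[Proposition 8.24]{ENO}. In particular, integral extensions are Galois-modular. We write $N_{X,Y}^Z$ for fusion coefficients, and $b(g,Z)$ for the scalar double braiding of an invertible $g$ with a simple $Z$.

Half-braidings of $X$ are written $X\otimes W\to W\otimes X$. A braided fusion category $\cP$ and its reverse $\cP^\rev$ embed in the center $\cZ(\cP)$ by the half-braidings $c_{X,W}$ and $c_{W,X}^{-1}$, and $\cZ(\cP)=\cP\boxtimes\cP^\rev$ when $\cP$ is nondegenerate. An extension $\iota\colon\cB\to\cM$ may also be read as an extension $\iota^\rev\colon\cB^\rev\to\cM^\rev$. We omit the name of an embedding when the context determines it.

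% ======================================================================
\section{Preliminaries}\label{sec:prelim}
% ======================================================================

\subsection{Local modules}

Let $A$ be a connected \'etale algebra in a braided fusion category $\cP$. The right $A$-modules form a fusion category $\cP_A$, where $A$ acts on the left of a module $K$ through $c_{K,A}^{-1}$. The free module functor $F\colon\cP\to\cP_A$ is \emph{central}, that is, it lifts to a braided functor into $\cZ(\cP_A)$. The local modules form a braided fusion subcategory $\cP_A^0$, and $(\cP^\rev)^0_A=(\cP^0_A)^\rev$. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:central} \cite[Lemma 3.5, Section 3.4]{DMNO} Let $U\colon\cP\to\cX$ be a central functor to a fusion category, with right adjoint $I$. Then $A=I(\one)$ is a connected \'etale algebra, which we call the \emph{algebra of $U$}. As a tensor functor, $U$ is isomorphic to $F$ followed by an equivalence from $\cP_A$ to the fusion subcategory generated by the image of $U$. By its construction, the algebra $A$ depends only on the underlying tensor functor of $U$, and a simple object $X$ occurs in $A$ exactly when $U(X)$ contains $\one$. The algebra of the restriction of $U$ to a fusion subcategory is the largest subobject of $A$ in that subcategory.

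\item\label{F:local} \cite[Sections 3.4--3.6, Corollaries 3.30 and 3.32]{DMNO} The module $F(X)$ is local exactly when $X$ centralizes $A$, and $F$ is braided on such objects. A connected \'etale algebra containing $A$ is a connected \'etale algebra in $\cP_A^0$. We have $\FPdim\cP_A=\FPdim\cP/\FPdim A$, and the dimension of a module is that of its underlying object divided by $\FPdim A$. If $\cP$ is nondegenerate, then so is $\cP_A^0$, and $\FPdim\cP_A^0=\FPdim\cP/(\FPdim A)^2$.

\item\label{F:center} \cite[Corollary 4.5]{Sch} Let $\cT$ be a fusion category, and let $\Lambda\in\cZ(\cT)$ be an \'etale algebra whose underlying object contains $\one$ once. Let $\cT_\Lambda$ be the fusion category of right $\Lambda$-modules in $\cT$, where $\Lambda$ acts on the left through its half-braiding. Then the forgetful functor $\cZ(\cT)^0_\Lambda\to\cT_\Lambda$ lifts to a braided equivalence $\cZ(\cT)^0_\Lambda\simeq\cZ(\cT_\Lambda)$.

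\item\label{F:S} If $\cP$ is modular, then $\theta_A=\mathrm{id}$ \cite[Lemma 2.2.4]{S18}. Hence \cite[Theorems 1.18, 4.1 and 4.5]{KO} apply: $\cP_A^0$ is modular, and the \emph{branching matrix}
\[
n_{W,K}:=\dim\Hom_\cP(W,K),\qquad W\in\cO(\cP),\quad K\in\cO(\cP_A^0),
\]
satisfies $Sn=nS'$, where $S$ and $S'$ are the normalized $S$-matrices of $\cP$ and $\cP_A^0$.
\end{enumerate}

The next lemma is the Lagrangian case of the description of \'etale algebras in a Deligne product by A.\ Davydov, D.\ Nikshych and V.\ Ostrik \cite[Theorem 3.6]{DNO}. This case needs only a dimension count.

\begin{lemma}\label{lem:goursat}
Let $\cX$ be a fusion category with $\cZ(\cX)=\cP\boxtimes\cQ^\rev$, and let $A,A'$ be the algebras of the restrictions of the forgetful functor $U$ to the two factors. Then the embeddings of $\cP_A^0$ and $\cQ_{A'}^0$ in $\cX$ given by \ref{F:central} have the same image, and the resulting tensor equivalence $\cP_A^0\simeq\cQ^0_{A'}$ is braided.
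\end{lemma}

\begin{proof}
Let $R$ be the algebra of $U$. Since $U$ is surjective, $\cX=\cZ(\cX)_R$ and $(\FPdim R)^2=\FPdim\cZ(\cX)$. Both $A$ and $A'$ are subalgebras of $R$, and the two embeddings are extension of scalars to $R$. Multiplication is an algebra map $A\boxtimes A'\to R$, which is injective because $A\boxtimes A'$ is a simple module over itself. So $R$ is a connected \'etale algebra in
\[
\cW:=\cZ(\cX)^0_{A\boxtimes A'}=\cP_A^0\boxtimes(\cQ^0_{A'})^\rev,
\]
and the two embeddings are the restrictions of the free module functor $\cW\to\cW_R\subseteq\cX$. By \ref{F:local},
\[
(\FPdim\cW_R)^2=\FPdim\cW=\FPdim\cP_A^0\cdot\FPdim\cQ^0_{A'}.
\]
Neither factor on the right exceeds $\FPdim\cW_R$, so both images equal $\cW_R$. Transport the braidings of the two factors of $\cW$ to braidings $c,c'$ on $\cW_R$. The free module functor is central and the two factors centralize each other, so $c'_{Y,X}c_{X,Y}=\mathrm{id}$. This is the last claim.
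\end{proof}

\subsection{The Galois action}

Let $\cM$ be modular, with normalized $S$-matrix $S$. The functions $\varphi_Y(X)=S_{X,Y}/S_{\one,Y}$, for $Y\in\cO(\cM)$, are the distinct characters of its fusion ring, and the permutation $\hat\sigma$ is defined by $\varphi_{\hat\sigma(Y)}=\sigma\circ\varphi_Y$. It acts factorwise on Deligne products. Replacing $Y$ by $Y^*$, or $\cM$ by $\cM^\rev$, replaces $\varphi_Y(X)$ by $\varphi_Y(X^*)$. Hence $\hat\sigma$ commutes with duality, and is the same for $\cM$ and $\cM^\rev$. We have \cite{CG}, \cite[Appendix]{ENO}
\begin{equation}\label{eq:S}
\sigma(S)=G_\sigma S,\qquad\text{where}\quad (G_\sigma)_{X,Y}=\pm\delta_{\hat\sigma(X),Y}.
\end{equation}
By \cite[Theorem II(iii)]{DLN}, there is a root of unity $\gamma$, independent of $\sigma$ and $X$, such that
\begin{equation}\label{eq:twist}
\theta_{\hat\sigma(X)}/\gamma=\sigma^2(\theta_X/\gamma).
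\end{equation}

The following is the Coste--Gannon selection rule for modular invariants \cite{CG}, applied to a branching matrix. For Lagrangian algebras it appears in \cite{KKOSS}.

\begin{lemma}\label{lem:branching}
In the situation of \ref{F:S}, $n_{\hat\sigma(W),\hat\sigma(K)}=n_{W,K}$ for all $W$, $K$ and $\sigma$.
\end{lemma}

\begin{proof}
Applying $\sigma$ to $Sn=nS'$ gives $G_\sigma Sn=nG'_\sigma S'$, that is, $G_\sigma nS'=nG'_\sigma S'$. Cancel $S'$ and take absolute values of the entries.
\end{proof}

The remaining two lemmas are \cite[Theorem 4.1.6]{PSYZ} and a part of \cite[Lemma 3.4]{S26}. We prove both. Only the argument for Lemma~\ref{lem:unit}(c) differs in substance from the originals.

\begin{lemma}\label{lem:stable}
A fusion subcategory $\cD$ of a modular category $\cM$ is stable under the Galois action if and only if $\cC=C_\cM(\cD)$ is integral.
\end{lemma}

\begin{proof}
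Since $\cD=C_\cM(\cC)$, a simple object $Y$ lies in $\cD$ exactly when $\varphi_Y(Z)=d_Z$ for all $Z\in\cO(\cC)$ \cite[Proposition 2.5, Theorem 3.2]{Mu}. If these $d_Z$ are integers, the condition is preserved by $\sigma$. Conversely, if $\hat\sigma(\one)\in\cD$ for every $\sigma$, then $\sigma(d_Z)=\varphi_{\hat\sigma(\one)}(Z)=d_Z$, so the algebraic integer $d_Z$ is rational.
\end{proof}

\begin{lemma}\label{lem:unit}
Suppose that $\cE$ is symmetric and $j\colon\cE\to\cN$ is Galois-modular, and write $u=u_j$.
\begin{enumerate}[label=(\alph*)]
\item The map $u$ takes values in $\Ept$, and $b(u(\sigma),Z)=\sigma(d_Z)/d_Z$ for $Z\in\cO(\cN)$.
\item The map $u$ is a homomorphism and factors through the Galois group of a real multiquadratic field. It is trivial if and only if $j$ is integral.
\item The character $\theta\circ u$ is $1$ or $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
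For (a), the number $S_{\one,\one}^{-2}=\dim\cN=\dim\cE\cdot\dim C_\cN(\cE)$ is an integer. Thus \eqref{eq:S} gives $S_{u(\sigma),\one}^2=S_{\one,\one}^2$, so $u(\sigma)$ is invertible. It is self-dual because $\one$ is, and it lies in $\cE$ by Lemma~\ref{lem:stable}. Finally, $\sigma(d_Z)=\varphi_{u(\sigma)}(Z)=b(u(\sigma),Z)\,d_Z$.

For (b), part (a) shows that $\sigma(d_Z)=\pm d_Z$. So each $d_Z$ is the square root of a positive integer, and $\sigma\mapsto\sigma(d_Z)/d_Z$ is a character. By nondegeneracy, $g\mapsto b(g,-)$ is an injective homomorphism on the invertible objects of $\cN$. Hence $u$ is a homomorphism, and its kernel consists of those $\sigma$ that fix every $d_Z$.

For (c), the twist is a homomorphism $\Ept\to\{\pm1\}$, because $\cE$ is symmetric. Choose an odd $k$ for which $\zeta=\gamma^k$ has order a power of $2$. Taking $X=\one$ in \eqref{eq:twist} gives $\theta_{u(\sigma)}=\theta_{u(\sigma)}^k=\zeta/\sigma^2(\zeta)$. So $\theta\circ u$, if nontrivial, is the character of a quadratic subfield of $\QQ(\zeta)$. This subfield is real by (b), and is therefore $\QQ(\sqrt2)$.
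\end{proof}

% ======================================================================
\section{The exchange theorem}\label{sec:exchange}
% ======================================================================

Pseudounitarity plays no role in this section. Let $\cD\subseteq\cB$ be a fusion subcategory. The tensor product $\cB\boxtimes\cD^\rev\to\cB$ factors through $\cZ(\cB)$, so it is a surjective central functor. Its algebra is $L_\cD=\bigoplus_{Y\in\cO(\cD)}Y^*\boxtimes Y$.

Let $\iota\colon\cB\to\cM$ and $j\colon\cD^\rev\to\cN$ be nondegenerate extensions, and regard $L_\cD$ as an algebra in $\cM\boxtimes\cN$. By \ref{F:central} we may identify
\begin{equation}\label{eq:identify}
\cB=(\cB\boxtimes\cD^\rev)_{L_\cD}\subseteq(\cM\boxtimes\cN)_{L_\cD},\qquad\text{so that}\qquad F(X\boxtimes Y)=X\otimes Y
\end{equation}
as tensor functors on $\cB\boxtimes\cD^\rev$. By \ref{F:local}, the module $X=F(X\boxtimes\one)$ is local exactly when $X$ centralizes $\cD$, and we obtain a nondegenerate extension
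\[
\iota\oplus j\colon C_\cB(\cD)\longrightarrow(\cM\boxtimes\cN)^0_{L_\cD},\qquad X\longmapsto F(X\boxtimes\one).
\]
For $X\in\cO(\cB)$, $Y\in\cO(\cD)$ and a simple local module $K$, adjunction and \eqref{eq:identify} give
\begin{equation}\label{eq:branch}
\dim\Hom_{\cM\boxtimes\cN}(X\boxtimes Y,K)=
\begin{cases}
N_{X,Y}^Z&\text{if }K\cong(\iota\oplus j)(Z),\\
0&\text{if $K$ is not in the image of }\iota\oplus j.
\end{cases}
\end{equation}

We need two cases. If $\cD=\cE_1\subseteq\cE$, then $\cD^\rev=\cD$ and $C_\cB(\cD)=\cB$, and $\iota\oplus j$ is the Baer sum of \cite{S26}. If $\cD=\cB$, then $C_\cB(\cD)=\cE$. So two nondegenerate extensions $\iota,\iota'$ of $\cB$ determine the nondegenerate extension
\[
\iota'\ominus\iota:=\iota'\oplus\iota^\rev
\]
of $\cE$, which is their \emph{difference}.

\begin{theorem}\label{thm:exchange}
For any three nondegenerate extensions $\iota_i\colon\cB\to\cM_i$,
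\[
\iota_1\oplus(\iota_2\ominus\iota_3)^\rev\simeq\iota_3\oplus(\iota_1\ominus\iota_2).
\]
\end{theorem}

\begin{proof}
Put $L=L_\cB$. For $i=1,2$, let $\cG_i=(\cM_i\boxtimes\cM_{i+1}^\rev)_L$. Its subcategory $\cN_i$ of local modules is the target of $\iota_i\ominus\iota_{i+1}$. Put $\cP=\cM_1\boxtimes\cN_2^\rev$ and $\cQ=\cM_3\boxtimes\cN_1$. The two extensions to be compared have targets $\cP^0_{L_\cE}$ and $\cQ^0_{L_\cE}$. We glue $\cM_1,\cM_2,\cM_3$ along $\cB$ to obtain a fusion category $\cX$, and apply Lemma~\ref{lem:goursat}.

\emph{Step 1: the category $\cX$.} Let $\cT=\cM_1\boxtimes\cM_2\boxtimes\cM_3$, and group the six factors of its center as
\[
\cZ(\cT)=\cM_1\boxtimes(\cM_1\boxtimes\cM_2^\rev)^\rev\boxtimes(\cM_2\boxtimes\cM_3^\rev)^\rev\boxtimes\cM_3^\rev.
\]
The \'etale algebra $\Lambda=\one\boxtimes L\boxtimes L\boxtimes\one$ has underlying object $\bigoplus_{X,Y\in\cO(\cB)}X^*\boxtimes(X\otimes Y^*)\boxtimes Y$ in $\cT$, which contains $\one$ once. By \ref{F:center}, the fusion category $\cX:=\cT_\Lambda$ has center
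\[
\cZ(\cX)=\cM_1\boxtimes\cN_1^\rev\boxtimes\cN_2^\rev\boxtimes\cM_3^\rev=\cP\boxtimes\cQ^\rev.
\]
Let $U\colon\cZ(\cX)\to\cX$ be the forgetful functor, and let $A,A'$ be as in Lemma~\ref{lem:goursat}.

\emph{Step 2: the copies of $\cB$ agree in $\cX$.} Consider all right $\Lambda$-modules in $\cZ(\cT)$, with $\Lambda$ acting on the left through its half-braiding. Since the two middle factors of $\cZ(\cT)$ are reversed, this is the left action used to define $\cG_1$ and $\cG_2$. So these modules form the tensor category $\cM_1\boxtimes\cG_1\boxtimes\cG_2\boxtimes\cM_3$. Forgetting half-braidings is a tensor functor from this category to $\cX$, which extends $U$ and commutes with taking free modules.

Let $\beta_i\colon\cB\to\cX$ be the composite of $\iota_i$, the inclusion $\cM_i\subseteq\cT$ and the free module functor. In $\cG_i$, the tensor functors $X\mapsto F(X\boxtimes\one)$ and $X\mapsto F(\one\boxtimes X)$ on $\cB$ are isomorphic by \eqref{eq:identify}. Their images in $\cX$ are $\beta_i$ and $\beta_{i+1}$. Hence $\beta_1\cong\beta_2\cong\beta_3$ as tensor functors; call this functor $\beta$. It follows that $U$ restricts to $\beta$ on the copies of $\cB$ in $\cM_1$ and $\cM_3$, and to $\beta|_\cE$ on the copies of $\cE$ in $\cN_1$ and $\cN_2$.

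\emph{Step 3: both algebras are $L_\cE$.} For $X\in\cO(\cM_1)$ and $K\in\cO(\cN_2)$, the $\Lambda$-module $U(X\boxtimes K)$ has underlying object
\[
\bigoplus_{Y\in\cO(\cB)}(X\otimes Y^*)\boxtimes\bigl((Y\boxtimes\one)\otimes K\bigr)\in\cM_1\boxtimes(\cM_2\boxtimes\cM_3).
\]
By adjunction, $U(X\boxtimes K)$ contains the unit of $\cX$ only if this object contains $\one$. That requires $X\in\cB$ and $X^*\boxtimes\one\subseteq K$. By \eqref{eq:branch}, $X$ then lies in $\cE$, and $K$ is the image of $X^*$ under $\cE\to\cN_2$. Thus $A\in\cE\boxtimes\cE$. The case $K=\one$ forces $X=\one$, so $U|_{\cM_1}$ and $\beta$ are fully faithful by \ref{F:central}.

To find the multiplication on $A$, we identify the tensor functor $U|_{\cE\boxtimes\cE}$. A tensor functor on a Deligne product is determined, up to isomorphism, by its restrictions to the two factors together with the commutation isomorphisms
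\[
U(V\boxtimes\one)\otimes U(\one\boxtimes W)\cong U(V\boxtimes W)\cong U(\one\boxtimes W)\otimes U(V\boxtimes\one).
\]
Both restrictions are $\beta|_\cE$ by Step 2. The commutation isomorphism is the image of the braiding of $V\boxtimes\one$ with $\one\boxtimes W$, so it is the half-braiding of $V\in\cM_1\subseteq\cZ(\cX)$ evaluated at $\beta(W)$. Half-braidings are natural on $\cX$, and $\beta(W)$ is also the image of $W\in\cM_1$. So this isomorphism is $\beta(c_{V,W})$. These are the data of the composite $\cE\boxtimes\cE\xrightarrow{\otimes}\cE\xrightarrow{\beta}\cX$. As $\beta$ is fully faithful, $A\cong L_\cE$ as algebras.

The same argument applies to $A'$. For $X\in\cO(\cM_3)$ and $K\in\cO(\cN_1)$, the underlying object of $U(X\boxtimes K)$ is $\bigoplus_Y\bigl(K\otimes(\one\boxtimes Y^*)\bigr)\boxtimes(Y\otimes X)$, so $A'\in\cE\boxtimes\cE$ by \eqref{eq:branch}. The commutation isomorphism is now $\beta(c_{W,V}^{-1})$, which equals $\beta(c_{V,W})$ because $\cE$ is symmetric. Hence $A'\cong L_\cE$.

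Lemma~\ref{lem:goursat} now gives a braided equivalence $\cP^0_{L_\cE}\simeq\cQ^0_{L_\cE}$ compatible with the fully faithful tensor functors into $\cX$. On either side, the embedding $X\mapsto F(X\boxtimes\one)$ of $\cB$ followed by the functor into $\cX$ is $X\mapsto U(X\boxtimes\one)$, which is $\beta$. So the equivalence carries one embedding of $\cB$ to the other, up to tensor isomorphism.
\end{proof}

\begin{note}
For minimal unitary extensions, an equivalence of this kind underlies the transitivity statement in \cite[Theorem 5.4]{LKW}. There it comes from the comparison of the left and right centers of a Frobenius algebra \cite[Theorem 5.20]{FFRS}. Theorem~\ref{thm:exchange} with $\iota_2=\iota_3$ gives the stable equivalence of \cite[Theorem 4.3(b)]{S26} with explicit summands.
\end{note}

% ======================================================================
\section{Galois actions}\label{sec:galois}
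% ======================================================================

From here on $\cB$ is pseudounitary.

\begin{proposition}\label{prop:formula}
Let $\cD\subseteq\cB$ be a fusion subcategory, and let $\iota$ and $j$ be Galois-modular extensions of $\cB$ and $\cD^\rev$. Then $k=\iota\oplus j$ is a Galois-modular extension of $C_\cB(\cD)$, and
\[
N_{\hat\sigma_\iota(X),\,\hat\sigma_j(Y)}^{\hat\sigma_k(Z)}=N_{X,Y}^Z
\]
for all simple objects $X\in\cB$, $Y\in\cD$ and $Z\in C_\cB(\cD)$.
\end{proposition}

\begin{proof}
The target of $k$ is modular by \ref{F:S}. By \eqref{eq:branch} and Lemma~\ref{lem:branching}, the local module $\hat\sigma(k(Z))$ contains $\hat\sigma_\iota(X)\boxtimes\hat\sigma_j(Y)$ with multiplicity $N_{X,Y}^Z$. This is nonzero for $X=Z$ and $Y=\one$, so \eqref{eq:branch} places $\hat\sigma(k(Z))$ in the image of $k$. Hence $k$ is Galois-modular by Lemma~\ref{lem:stable}. Reading the same multiplicities off \eqref{eq:branch} gives the formula.
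\end{proof}

\begin{corollary}\label{cor:formulas}
Let $\iota,\iota'$ be Galois-modular extensions of $\cB$, and let $j$ be one of a fusion subcategory $\cE_1\subseteq\cE$. Then $\iota\oplus j$ and $\iota'\ominus\iota$ are Galois-modular, and for $X\in\cO(\cB)$,
\begin{align}
\hat\sigma_{\iota\oplus j}(X)&=\hat\sigma_\iota(X)\otimes u_j(\sigma),\label{eq:sum}\\
\hat\sigma_{\iota'}(X)&=\hat\sigma_\iota(X)\otimes u_{\iota'\ominus\iota}(\sigma).\label{eq:difference}
\end{align}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:formula} to $(\iota,j)$ and the coefficient $N_{X,\one}^X=1$, and then to $(\iota',\iota^\rev)$ and the coefficient $N_{X,X^*}^{\one}=1$. This gives
\[
\hat\sigma_{\iota\oplus j}(X)\subseteq\hat\sigma_\iota(X)\otimes u_j(\sigma)
\qquad\text{and}\qquad
u_{\iota'\ominus\iota}(\sigma)\subseteq\hat\sigma_{\iota'}(X)\otimes\hat\sigma_\iota(X)^*.
\]
Both $u_j(\sigma)$ and $u_{\iota'\ominus\iota}(\sigma)$ are invertible by Lemma~\ref{lem:unit}(a), and the formulas follow.
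\end{proof}

Given an invertible object $g$ of order $2$ and a character $\chi$ of $\GQ$ with values $\pm1$, let $g^\chi$ be the composite of $\chi$ with the isomorphism $\{\pm1\}\cong\{\one,g\}$.

\begin{example}\label{ex:generators}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $m\geq1$, let $\cT$ be a Tambara--Yamagami category on $\ZZ/m$ \cite{TY}. It is $\ZZ/2$-graded, with $m$ even invertible objects and one odd simple object, of dimension $\sqrt m$. Its center has dimension $4m^2$, so it is modular (see \cite{GNN} for a full description). The unit object with the half-braiding $(-1)^{\deg}$ is an object $g\in\cZ(\cT)$ generating $\mathrm{Rep}(\ZZ/2)$.

The double braiding of $g$ with a simple $Z\in\cZ(\cT)$ is $(-1)^{\deg}$ on the underlying object of $Z$. So $d_Z\in\ZZ$ if $b(g,Z)=1$, and $d_Z\in\ZZ\sqrt m$ if $b(g,Z)=-1$. The second case occurs, by nondegeneracy. Thus $\mathrm{Rep}(\ZZ/2)\subseteq\cZ(\cT)$ is Galois-modular, and $u=g^{\chi_m}$ by Lemma~\ref{lem:unit}(a).
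\item An Ising category \cite[Appendix B]{DGNO} is modular, with simple objects of dimensions $1,1,\sqrt2$. Its invertible objects $\one,g$ span a copy of $\mathrm{sVec}$ which is its own centralizer. This is a Galois-modular extension of $\mathrm{sVec}$, and $u=g^\kappa$ by Lemma~\ref{lem:unit}(a).
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is contained in Corollary~\ref{cor:formulas}.

For (b), formula \eqref{eq:sum} with $\cB=\cE$ and $X=\one$ reads $u_{j\oplus j'}=u_ju_{j'}$. The extension $\cE\subseteq\cZ(\cE)$ is integral, so $\cU(\cE)$ contains the trivial map by Lemma~\ref{lem:unit}(b). Every $u_j$ has order at most $2$, so $\cU(\cE)$ is an abelian group. It acts on $\cA(\cB)$ by \eqref{eq:sum}, and it acts transitively by \eqref{eq:difference}. It acts freely, because $u(\sigma)$ is the value of $\hat\sigma_\iota\otimes u(\sigma)$ at $\hat\sigma_\iota^{-1}(\one)$. Since $\cA(\cB)$ is nonempty \cite{JF}, it is a $\cU(\cE)$-torsor.

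Integrally equivalent extensions induce the same action, by \eqref{eq:sum} and Lemma~\ref{lem:unit}(b). Conversely, suppose that $\iota$ and $\iota'$ induce the same action. By \eqref{eq:difference} and freeness, $u_{\iota'\ominus\iota}$ and $u_{\iota\ominus\iota}$ are trivial. So $\iota'\ominus\iota$ and $\iota\ominus\iota$ are integral, by Lemma~\ref{lem:unit}(b). Theorem~\ref{thm:exchange} for the triple $(\iota',\iota,\iota)$ gives
\[
\iota'\oplus(\iota\ominus\iota)^\rev\simeq\iota\oplus(\iota'\ominus\iota),
\]
which is an integral equivalence.

Therefore integral equivalence is an equivalence relation, and $\iota\mapsto\hat\sigma_\iota$ is a bijection from its classes to $\cA(\cB)$. For extensions of $\cE$, the action is in turn determined by $u_j$. Indeed, if $u_{j'}=u_j$, then \eqref{eq:difference} at $X=\one$ shows that $u_{j'\ominus j}$ is trivial, whence $\hat\sigma_{j'}=\hat\sigma_j$. So $j\mapsto u_j$ is a bijection from the classes of extensions of $\cE$ to $\cU(\cE)$. By \eqref{eq:sum}, these bijections carry Baer sums to the product in $\cU(\cE)$ and to its action on $\cA(\cB)$. Hence Baer sums are well defined on classes and satisfy the group and torsor axioms there.

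For (c), the stated conditions are necessary by Lemma~\ref{lem:unit}. Suppose that $u$ satisfies them. Choose an $\mathbb{F}_2$-basis $g_1,\dots,g_r$ of $\Ept$ in which at most one element has twist $-1$. Since $u$ factors through the Galois group of a real multiquadratic field, $u=\prod_ig_i^{\chi_{m_i}}$ for some positive integers $m_i$. If $\theta_{g_i}=1$, then $g_i$ generates $\mathrm{Rep}(\ZZ/2)$. If $\theta_{g_i}=-1$, then $g_i$ generates $\mathrm{sVec}$, and $\chi_{m_i}=\theta\circ u\in\{1,\kappa\}$. So Example~\ref{ex:generators} realizes each nontrivial factor of $u$ by a Galois-modular extension of the subcategory generated by $g_i$. Add these extensions to $\cE\subseteq\cZ(\cE)$ one at a time. By (a), the resulting extension $j$ of $\cE$ is Galois-modular and has $u_j=u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} A.~Coste and T.~Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B \textbf{323} (1994), 316--321.

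\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013), 135--177.

\bibitem{DNO} A.~Davydov, D.~Nikshych and V.~Ostrik, \emph{On the structure of the Witt group of braided fusion categories}, Selecta Math. (N.S.) \textbf{19} (2013), 237--269.

\bibitem{DLN} C.~Dong, X.~Lin and S.-H.~Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory \textbf{9} (2015), 2121--2166.

\bibitem{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. (N.S.) \textbf{16} (2010), 1--119.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. (2) \textbf{162} (2005), 581--642.

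\bibitem{FFRS} J.~Fr\"ohlich, J.~Fuchs, I.~Runkel and C.~Schweigert, \emph{Correspondences of ribbon categories}, Adv. Math. \textbf{199} (2006), 192--329.

\bibitem{GNN} S.~Gelaki, D.~Naidu and D.~Nikshych, \emph{Centers of graded fusion categories}, Algebra Number Theory \textbf{3} (2009), 959--990.

\bibitem{JF} T.~Johnson-Freyd, \emph{Schopieray's Galois-modular extension conjecture}, Ann. Represent. Theory \textbf{3} (2026); arXiv:2601.23192.

\bibitem{KKOSS} J.~Kaidi, Z.~Komargodski, K.~Ohmori, S.~Seifnashri and S.-H.~Shao, \emph{Higher central charges and topological boundaries in 2+1-dimensional TQFTs}, arXiv:2107.13091.

\bibitem{KO} A.~Kirillov, Jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. \textbf{171} (2002), 183--227.

\bibitem{LKW} T.~Lan, L.~Kong and X.-G.~Wen, \emph{Modular extensions of unitary braided fusion categories and 2+1D topological/SPT orders with symmetries}, Comm. Math. Phys. \textbf{351} (2017), 709--739.

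\bibitem{Mu} M.~M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. (3) \textbf{87} (2003), 291--308.

\bibitem{PSYZ} J.~Plavnik, A.~Schopieray, Z.~Yu and Q.~Zhang, \emph{Modular tensor categories, subcategories, and Galois orbits}, Transform. Groups \textbf{29} (2024); arXiv:2111.05228.

\bibitem{Sch} P.~Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra \textbf{158} (2001), 325--346.

\bibitem{S18} A.~Schopieray, \emph{Level bounds for exceptional quantum subgroups in rank two}, Internat. J. Math. \textbf{29} (2018); arXiv:1706.02265.

\bibitem{S26} A.~Schopieray, \emph{The Galois actions on braided fusion categories}, arXiv:2611.05677 (2026).

\bibitem{TY} D.~Tambara and S.~Yamagami, \emph{Tensor categories with fusion rules of self-duality for finite abelian groups}, J. Algebra \textbf{209} (1998), 692--707.

\end{thebibliography}

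\end{document}
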